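# A short proof of Vizing's interchange conjecture for simple graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Narboni proved that any two proper edge-colourings of a simple graph $G$ with $\chi'(G)+1$ colours are connected by Kempe swaps. We give a much shorter, self-contained proof. The main simplification is an exchange argument that replaces the long induction at the centre of Narboni's proof.

## 1. Introduction

Graphs are finite and simple. A *$q$-colouring* is a proper edge-colouring from a fixed palette of $q$ colours. An *$(a,b)$-chain* is a component of the subgraph formed by the edges coloured $a$ or $b$. To *swap* a chain is to exchange its two colours. Two colourings are *equivalent*, written $\beta\sim\gamma$, if a sequence of swaps turns one into the other.

**Theorem 1** (Narboni [7]). *If $d\ge\chi'(G)$, then all $(d+1)$-colourings of $G$ are equivalent.*

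In particular, every non-optimal colouring can be turned into any prescribed optimal one. This answers Vizing's question [9] for simple graphs. The theorem also implies Mohar's conjecture [6] that all $(\Delta+2)$-colourings are equivalent.

**Previous work.** Vizing [8] showed that swaps can reduce the number of colours to $\Delta+1$. Mohar [6] proved that all $(\chi'+2)$-colourings are equivalent. Vizing's question was settled for bipartite graphs by Asratian [1], for $\Delta\le3$ by McDonald, Mohar and Scheide [5], and for $\Delta=4$ by Asratian and Casselgren [3]. Bonamy, Defrain, Klimošová, Lagoutte and Narboni [4] settled it for triangle-free graphs, and Asratian [2] treats chordless graphs. To my knowledge, [7] is the only previous proof for all simple graphs.

**What is new.** As in [7], the central statement is that every cyclic Vizing fan can be shifted by swaps (Proposition 3). The hard step is to show that, in a smallest counterexample, no neighbour of the fan's centre misses the same colour as the centre. In [7] this rests on Section 4, which occupies most of that paper. It is an induction involving three properties, $P(i)$, $P_{\rm weak}(i)$ and $Q(i)$, with cases nested four deep.

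Here that step is Lemma 8. We insert the offending neighbour into the fan and remove a different vertex. The result is another smallest counterexample, which a simple invariant rules out.

The deduction of Theorem 1 from Proposition 3 is also different. We first make a colour class a perfect matching and then use a degree count. This also covers a configuration that I could not find treated in [7]; see the remark after Proposition 11.

**What is borrowed.** Fans are due to Vizing. The reduction to regular graphs and the removal of one colour class at a time follow [6, 3, 4]. Lemmas 4(a) and 9 are essentially in [4]. From [7] come the use of a smallest counterexample, tightness, the substance of Lemma 5(a) and Corollary 7, the clique contradiction that ends Section 3, and the last recolouring in Section 4. Everything is proved below; no result from the literature is assumed.

## 2. Chains and fans

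We write $X+x$ and $X-x$ for adding and deleting an element. Two colourings *differ only in $a$ and $b$* if every other colour has the same class in both.

**Fact 2.** *Colourings that differ only in two colours are equivalent.*

Indeed, they have the same chains in these two colours, and on each chain they agree or differ by a swap.

In Sections 2–4, **$G$ is $d$-regular and the palette has $d+1$ colours.** Each vertex $x$ then misses exactly one colour, denoted $m(x)$ in the current colouring. For a vertex set $X$, put $m(X)=\{m(x):x\in X\}$. A vertex is an end of an $(a,b)$-chain exactly when it misses $a$ or $b$. A swap changes $m$ only at the ends of the chain.

A *fan at $v$* in a colouring $\beta$ is a sequence $F=(y_1,\dots,y_r)$ of distinct neighbours of $v$ such that
$$\beta(vy_{i+1})=m(y_i)\qquad(1\le i<r).$$
Its *first colour* is $\beta(vy_1)$. The fan is *open* if $m(y_r)=m(v)$, and *cyclic* if $m(y_r)=\beta(vy_1)$. In either case we can *shift* it by giving every edge $vy_i$ the colour $m(y_i)$. This gives a proper colouring $\beta^F$, in which $y_i$ misses the former colour of $vy_i$.

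If $F$ is open, then $\beta^F\sim\beta$: recolouring $vy_r,\dots,vy_1$ in this order is a sequence of one-edge swaps.

If $F$ is cyclic, its vertices miss distinct colours, and we may start it at any of them. Shifting it permutes the colours of the edges $vy_i$, and $(y_r,\dots,y_1)$ is a cyclic fan in $\beta^F$.

Let $T$ be a set of colours. A fan $(y_1,\dots,y_r)$ is a *$T$-fan* if its first colour and $m(y_r)$ lie in $T$, while $m(y_i)\notin T$ for $i<r$. Let
$$E_T(u)=\{\text{last vertices of $T$-fans at }u\}\subseteq N(u).$$
A swap is *within $T$* if both its colours lie in $T$. Two properties follow directly from the definition.

* **(E1)** A swap within $T$ does not change which sequences are $T$-fans. Hence it preserves $E_T(u)$.
* **(E2)** If a fan has its first colour in $T$ and its last vertex misses a colour of $T$, then some final segment of it is a $T$-fan. Hence $T\subseteq T'$ implies $E_T(u)\subseteq E_{T'}(u)$.

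## 3. Cyclic fans can be shifted

**Proposition 3.** *If $G$ has a perfect matching, then $\beta^C\sim\beta$ for every colouring $\beta$ and every cyclic fan $C$.*

Fix a vertex $v$. A *lock* is a pair $(\beta,C)$ such that $C$ is a cyclic fan at $v$ and $\beta^C\not\sim\beta$. We also call it a lock *on* the vertex set of $C$. A lock is *minimum* if $|C|$ is least among all locks at $v$, in all colourings. By Fact 2, every lock has $|C|\ge3$.

We always name the colours so that $m(v)=0$ in $\beta$. Note that the vertices of $C+v$ miss distinct colours.

A chain is *safe* if it contains no edge from $v$ to $C$ and has no end in $C$. A safe chain is also a chain of $\beta^C$, and swapping it commutes with shifting $C$. So **a safe swap gives another lock with the same fan $C$.**

Let $z\in C$, and let $z^-$ be its predecessor in $C$, so that $\beta(vz)=m(z^-)$. Call $z$ *tight* if $z^-$ and $z$ are the ends of the same $(m(z^-),m(z))$-chain. That chain contains the edge $zv$.

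**Lemma 4.** *Let $(\beta,C)$ be a lock.*

*(a) For each $u\in C$, the $(0,m(u))$-chain at $u$ ends at $v$. Consequently, every $(0,c)$-chain avoiding $v$ is safe.*

*(b) If $z\in C$ is not tight, then swapping the $(m(z^-),m(z))$-chain at $z^-$ gives a lock on $C-z$.*

*(c) Let $u\in C$ and $w\in N(v)\setminus C$ miss the same colour. If the $(m(u),\beta(vw))$-chain at $u$ does not end at $w$, then swapping it gives a lock on $C+w$.*

*Proof.* (a) List $C$ with $u$ last. If the chain does not end at $v$, it avoids $v$, and swapping it makes $C$ an open fan. Shift this fan. The result differs from $\beta^C$ only in the two swapped colours, so $\beta\sim\beta^C$, a contradiction.

(b), (c) The swapped chain avoids $v$, because $v$ lies on the chain at $z$ in (b), and on the chain at $w$ in (c). In (b), the swap makes $z^-$ miss $m(z)$, so deleting $z$ leaves a cyclic fan. In (c), it makes $u$ miss $\beta(vw)$, so inserting $w$ after $u$ gives a cyclic fan. In both cases, shifting the new fan gives a colouring that differs from $\beta^C$ only in the two swapped colours. So the new pair is a lock. ∎

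A *stray fan* of a lock $(\beta,C)$ is an $m(C+v)$-fan at a vertex of $C$ whose last vertex is outside $C+v$. All its vertices then lie outside $C+v$.

**Lemma 5.**

*(a) A minimum lock has no stray fan.*

*(b) Suppose a lock $(\beta,C)$ has a stray fan at $u\in C$ with first colour $0$, and let $w\in C-u$. Then swaps within $m(C+v)$ lead to a lock on $C-z$ for some $z\in C-w$.*

*Proof.* We prove both parts together. Put $T=m(C+v)$, and let $Y$ be a stray fan at $u$ with last vertex $y$. For (a), choose any $w\in C-u$. For (b), suppose the conclusion fails. In both cases, Lemma 4(b) shows that every vertex of $C-w$ is tight, and stays tight after any safe swaps within $T$.

*First we make $y$ miss $m(u)$.* If $m(y)=0$, swap the $(0,m(u))$-chain at $y$. By Lemma 4(a), it avoids $u$ and $v$ and is safe.

Otherwise $m(y)\in m(C)$. Suppose $z$ is tight and $m(y)$ is one of $m(z^-),m(z)$. The chain at $y$ in these two colours is not the chain through $z^-$, $v$ and $z$, so it is safe. Swapping it changes $m(y)$ to the other colour. The pairs $\{m(z^-),m(z)\}$ with $z\in C-w$ form a path through all of $m(C)$, so such swaps bring $m(y)$ to $m(u)$.

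Call the resulting colouring $\beta$ again. By (E1), $Y$ is still stray, and it is now open. If its first colour was $0$, it still is.

*Next we shift $Y$ on both sides of the lock.* Write $C=(v_1,\dots,v_k)$ with $v_1=u$, and name the colours so that $\beta(vv_i)=i$. Thus $m(v_i)=i+1$ for $i<k$, and $m(v_k)=1$. The first colour $s$ of $Y$ lies in $\{0,3,\dots,k\}$.

Since $u$ is tight, its $(1,2)$-chain consists of $uv$, $vv_2$ and a path $Q$ from $v_2$ to $v_k$. In $\beta^C$, the edges $uv$, $vv_k$ and the path $Q$ therefore form a $(1,2)$-chain. Swap it to obtain $\gamma\sim\beta^C$. In $\gamma$, the edges $vv_1,\dots,vv_k$ have colours $(1,3,\dots,k,2)$, and $(v_1,v_k,v_{k-1},\dots,v_2)$ is a cyclic fan.

The colourings $\beta$ and $\gamma$ agree on all edges at $u$, and they have the same missing colours outside $C$. So $Y$ is open in both. Shift it in both, obtaining $\beta_1\sim\beta$ and $\gamma_1\sim\beta^C$. No edge at $v$ changes, and the only change of missing colour on $C+v$ is that $u$ now misses $s$. Apart from the edges $vv_i$, the colourings $\beta_1$ and $\gamma_1$ disagree only on $Q$, which has colours $1,2$ in both.

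If $s=0$, shift the open fan $(v_2,\dots,v_k,v_1)$ in $\beta_1$ and the open fan $(v_1)$ in $\gamma_1$. The colours of $vv_1,\dots,vv_k$ become, respectively,
$$(0,3,\dots,k,1)\qquad\text{and}\qquad(0,3,\dots,k,2).$$

If $3\le s\le k$, we are proving (a). Shift the cyclic fan $(v_1,v_s,\dots,v_k)$ in $\beta_1$ and the cyclic fan $(v_1,v_{s-1},\dots,v_2)$ in $\gamma_1$. Both are shorter than $C$, so both shifts can be achieved by swaps. The colours become
$$(s,2,\sigma,1)\qquad\text{and}\qquad(s,1,\sigma,2),$$
where $\sigma$ lists $\{3,\dots,k\}-s$ in increasing order.

In either case the two final colourings differ only in $1$ and $2$. Hence $\beta\sim\beta^C$, a contradiction. ∎

The next lemma is a form of Vizing's fan argument. It does not involve a lock.

**Lemma 6.** *Suppose $m(v)=0$, $\{0,m(u)\}\subseteq T$ and $|E_T(u)|<|T|-1$. Then, for some $c\notin T$, one can swap a $(0,c)$-chain avoiding $v$ so that afterwards some vertex of $E_T(u)-v$ misses $0$.*

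*Proof.* Let $X$ be the set of vertices lying on fans at $u$ whose first colour is in $T$. The edges from $u$ to $X$ carry every colour of $T-m(u)$ and every colour of $m(X)\setminus T$. Hence
$$|X|\ge |T|-1+|m(X)\setminus T|.$$
By (E2), fewer than $|T|-1$ vertices of $X$ miss a colour of $T$. So two vertices $p,q\in X$ miss the same colour $c\notin T$. Neither of them is $v$.

By (E2), $p$ and $q$ are the last vertices of $(T+c)$-fans $F_p$ and $F_q$ at $u$. These are disjoint, since any vertex of such a fan determines all later ones.

One of $p,q$, say $p$, is not on the $(0,c)$-chain at $v$. Swap the chain at $p$. Now $p$ misses $0$, and $F_p,F_q$ are still $(T+c)$-fans by (E1).

If the first colour of $F_p$ is in $T$, then $p\in E_T(u)$. Otherwise it is $c$, so the first colour of $F_q$ is in $T$. If $q$ now misses $0$, then $q\in E_T(u)$. If $q$ still misses $c$, then $F_q$ followed by $F_p$ is a $T$-fan, so $p\in E_T(u)$. ∎

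**Corollary 7.** *In a minimum lock, $E_{m(C+v)}(u)=C+v-u$ for every $u\in C$. In particular, $C$ is a clique.*

*Proof.* Lemma 5(a) gives the inclusion $\subseteq$. If it were strict, Lemma 6 would apply with $T=m(C+v)$. Its swap is safe and creates a stray fan, contradicting Lemma 5(a). ∎

We come to the key step.

**Lemma 8.** *In a minimum lock, no neighbour of $v$ misses $m(v)$.*

*Proof.* Suppose $w\in N(v)$ misses $0=m(v)$. Then $w\notin C$. Fix $u\in C$ and put
$$a=m(u),\qquad b=\beta(vw),\qquad T=m(C)\cup\{0,b\}.$$
Thus $|T|=|C|+2$. By Lemma 4(a), whenever $w$ misses $0$ or $a$, the $(0,a)$-chain at $w$ avoids $u$ and $v$ and is safe.

*Step 1: we may assume that some $T$-fan $Y$ at $u$ ends outside $C+v$.*

Otherwise $|E_T(u)|\le|C|<|T|-1$. Swap the $(0,a)$-chain at $w$, so that $w$ misses $a$. This preserves $E_T(u)$. Now apply Lemma 6. Its swap is safe, leaves $m(w)=a$, and puts a vertex outside $C+v$ into $E_T(u)$. Finally, swap the current $(0,a)$-chain at $w$. Then $w$ misses $0$ again, and $vw$ still has colour $b$. Call this colouring $\beta$.

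*Step 2: the possible ends of $T$-fans.*

The edge $vw$ is a safe $(0,b)$-chain. Swapping it gives a minimum lock $(\beta',C)$ with the same $T$-fans, in which $v$ and $w$ miss $b$.

Consider any $T$-fan at a vertex of $C$ that ends at a vertex $y\notin C+v$. Its first colour $s$ is the same in $\beta$ and $\beta'$. By Lemma 5(a), it is neither a $(T-b)$-fan in $\beta$ nor a $(T-0)$-fan in $\beta'$. Hence
$$b\in\{s,m_\beta(y)\}\qquad\text{and}\qquad 0\in\{s,m_{\beta'}(y)\}.$$
If $y=w$, this says both $s=b$ and $s=0$. So $y\ne w$, and $\{s,m(y)\}=\{0,b\}$. In particular,
$$w\notin E_T(u')\quad\text{for every }u'\in C. \tag{1}$$

Now let $y$ be the last vertex of $Y$. Exchanging $\beta$ with $\beta'$ and the names $0,b$ if necessary, we may assume that $Y$ has first colour $0$ and that $y$ misses $b$.

*Step 3: exchange $w$ into the fan.*

All remaining swaps are within $T$, so they preserve (1) and keep $Y$ a $T$-fan. Swap the $(0,a)$-chain at $w$. Now $u$ and $w$ both miss $a$, while $Y$ still has first colour $0$ and $y$ still misses $b$.

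Suppose the $(a,b)$-chain at $u$ ends at $w$. Then it contains $v$, so the $(a,b)$-chain at $y$ is safe. Swapping the latter makes $Y$ a stray fan, contrary to Lemma 5(a).

So Lemma 4(c) applies, and an $(a,b)$-swap gives a lock on $C+w$. Here $m(C+w+v)=T$, and $Y$ is a stray fan with first colour $0$. By Lemma 5(b), further swaps within $T$ give a lock on $C'=C+w-z$ for some $z\in C$.

This lock is minimum, and $m(C'+v)\subseteq T$. For $u'\in C-z$, Corollary 7 and (E2) give $w\in E_T(u')$. This contradicts (1). ∎

*Proof of Proposition 3.* Suppose there is a lock at $v$, and consider any minimum lock. Each $z\in N(v)$ has $m(z)\ne0$ by Lemma 8. Moreover, the $(0,m(z))$-chain at $z$ ends at $v$, since otherwise a safe swap would contradict Lemma 8. Hence the neighbours of $v$ miss distinct colours, and
$$\text{in every minimum lock, each colour is missed exactly once on }N[v]. \tag{2}$$
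It also follows that a $(0,c)$-chain with an end outside $N[v]$ is safe and has no end in $N[v]$.

Suppose $z\in N(v)\setminus C$ has a neighbour $y\notin N[v]$. At most two swaps of such chains change $m(y)$ first to $0$ and then to $m(z)$. The edge $yz$ is now a safe chain by itself. Swapping it changes $m(z)$ and no other missing colour on $N[v]$, contradicting (2).

Thus every vertex of $N(v)\setminus C$ has all its $d$ neighbours in $N[v]$. Since $C$ is a clique by Corollary 7, $N[v]$ is a clique, and hence a component of $G$. By (2), the edges coloured $0$ cover all its vertices except $v$. So this component has odd order, and $G$ has no perfect matching. ∎

## 4. Making a perfect matching a colour class

In this section $G$ has a perfect matching, so cyclic fans can be shifted by swaps. Write $M_c$ for the set of edges currently coloured $c$.

**Lemma 9.** *Let $vw\in M_c$. By swaps, we can change $M_c$ to $M_c-vw$, or to $M_c-vw+vx$ for some vertex $x$ that missed $c$. In the second case, the whole change of colouring is the shift of a cyclic fan $(w,\dots,x)$ at $v$. In both cases, $M_h$ is unchanged for each colour $h\ne c$ missed by no vertex of $N[v]$.*

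*Proof.* Take a maximal fan $(y_1,\dots,y_r)$ at $v$ with $y_1=w$. If it is open or cyclic, shift it.

Otherwise $m(y_r)=m(y_j)=b$ for some $j<r$, where $b\notin\{c,m(v)\}$. No other vertex of the fan misses $b$ or $m(v)$. One of $y_j,y_r$ is an end of an $(m(v),b)$-chain avoiding $v$. Swap that chain. If $y_j$ now misses $m(v)$, then $(y_1,\dots,y_j)$ is an open fan; otherwise $(y_1,\dots,y_r)$ is. Shifting this fan changes $M_c$ to $M_c-vw$.

Every colour involved, other than $c$, was missed on $N[v]$. ∎

We call this operation *pivoting $vw$ at $v$*. Afterwards $w$ misses $c$.

**Lemma 10.** *Suppose $u$ misses $c$ and $vw\in M_c$. There is an equivalent colouring whose $c$-class $M_c'$ contains $M_c-vw$ and in which one of the following holds:*

1. *$|M_c'|>|M_c|$;*
2. *$M_c'=M_c-vw+uv$;*
3. *$u$ and $v$ are non-adjacent and both miss $c$.*

*Every colour class that was a perfect matching not containing $uv$ is unchanged.*

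*Proof.* By Lemma 9, pivoting $vw$ changes no class that is a perfect matching. If pivoting at $v$ or at $w$ leaves both $u$ and $v$ missing $c$, do so, and then recolour $uv$ with $c$ if it is an edge. If pivoting at $v$ gives $uv$ the colour $c$, we have outcome 2.

In the remaining case, pivoting at $w$ would give $wu$ the colour $c$. So $wu$ is an edge, and its colour class is not a perfect matching. Pivot at $v$ instead. This gives $M_c-vw+vx$ with $x\ne u$. Now $u$ and $w$ both miss $c$, and recolouring $uw$ with $c$ gives outcome 1. ∎

**Proposition 11.** *Let $M$ be a perfect matching of $G$. Every colouring is equivalent to one with $M_1=M$.*

*Proof.* All colourings below lie in the given equivalence class. Choose one that maximises $|M_1\cap M|$ and, subject to that, maximises $|M_1|$. Let $L$ be its class $M_1$.

The matching $L$ is perfect. Indeed, suppose $u$ misses $1$, and let $uv\in M$. If $v$ also misses $1$, recolour $uv$ with $1$. Otherwise $v$ lies on an edge of $L\setminus M$, and we apply Lemma 10. Either way we contradict the choice of colouring.

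Suppose $L\ne M$. Take $uv\in M\setminus L$, let $ux,vw\in L$, and put $L_0=L-ux-vw$. Neither $ux$ nor $vw$ is in $M$, so maximality gives:

* **(A)** No colouring has $M_1\supseteq L_0+uv$. Hence none has $M_1\supseteq L_0$ with both $u$ and $v$ missing $1$.

This excludes $L_0$, $L_0+wx$ and $L_0+uv$ as outcomes of a pivot. Therefore:

* **(B)** Suppose $M_1=L_0+pq$ with $p\in\{u,v\}$ and $q\in\{w,x\}$. Pivoting $pq$ at $q$ replaces $p$ by the other vertex of $\{u,v\}$. Pivoting at $p$ replaces $q$ by the other vertex of $\{w,x\}$. Both pivots are shifts of cyclic fans.

When $M_1=L$, no vertex misses $1$, so pivoting $ux$ gives $M_1=L_0+vw$. Applying (B) shows that **$uw$ is an edge**.

Let $c$ be the colour of $uv$ in the colouring first chosen. Among colourings with $M_1=L$ and $uv\in M_c$, call one *extremal* if it maximises $|M_c|$ and, subject to that, minimises the number of neighbours of $w$ that miss $c$.

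**Claim.** *In an extremal colouring, no vertex of $N[w]$ misses $c$.*

Suppose first that $w$ misses $c$. If $x$ lies on an edge $xy\in M_c$, apply Lemma 10 to $w$ and $xy$. This keeps $M_1=L$ and $uv\in M_c$, so outcome 1 is impossible. Thus we can arrange that $w$ and $x$ both miss $c$, or that $wx\in M_c$. The $(1,c)$-chain through $uv$ is then the path $xuvw$ or a 4-cycle. Swapping it contradicts (A).

Next put $H=G-L$ and $Z=N(w)\setminus\{u,v\}$. Then $H$ is $(d-1)$-regular and $|Z|=d-2$. Suppose a neighbour $z$ of $w$ misses $c$; necessarily $z\in Z$.

Let $p\notin\{u,v\}$ be a neighbour of $z$ in $H$. By maximality of $|M_c|$, there is an edge $pp'\in M_c$, and $p'\notin\{u,v,z\}$. Again by maximality, Lemma 10 replaces $pp'$ by $zp$, keeping $M_1=L$ and $uv\in M_c$. Now $p'$ misses $c$ in place of $z$. Extremality forces $p'\in Z-z$, and the new colouring is again extremal.

There are at least $d-3=|Z-z|$ choices of $p$, and the map $p\mapsto p'$ is injective. So there are exactly $d-3$ choices. This has two consequences: $z$ is adjacent in $H$ to both $u$ and $v$, and every vertex of $Z-z$ occurs as some $p'$.

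Hence every vertex of $Z$ misses $c$ in some extremal colouring. By the same argument, every vertex of $Z$ is adjacent to $u$ in $H$. Together with $v$ and $w$, this gives $u$ at least $d$ neighbours in $H$. This contradiction proves the Claim.

Starting from an extremal colouring, make three pivots.

1. Pivot $vw$ at $w$, obtaining $M_1=L_0+ux$. By the Claim and Lemma 9, $M_c$ is unchanged.
2. Pivot $ux$ at $u$. By (B), we obtain a colouring $\gamma_u$ with $M_1=L_0+uw$. The shifted fan contains $w$, so it does not contain $v$, which also missed $1$. Thus $M_c$ is unchanged.
3. Pivot $uw$ at $w$. By (B), we obtain a colouring $\gamma_v$ with $M_1=L_0+vw$. As in the first pivot, $M_c$ is unchanged.

The last pivot is a cyclic shift at $w$. So $w$ misses the same colour $a\notin\{1,c\}$ in $\gamma_u$ and $\gamma_v$, and $M_a$ is the same in both. Therefore the $(a,c)$-chain $P$ at $w$ is the same in both.

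If $uv\notin P$, swap $P$ in $\gamma_v$. Then $w$ misses $c$ and $u$ misses $1$, so the path $uvw$ is a $(1,c)$-chain. Swapping it contradicts (A).

So $uv\in P$. Statements (A) and (B), and the properties of $\gamma_u,\gamma_v$ just established, are symmetric in $u$ and $v$. We may therefore assume that $P$, starting from $w$, reaches $u$ before $v$. Let $P'$ be its subpath from $w$ to $u$.

In $\gamma_v$, pivot $vw$ at $v$. By (B), this shifts a cyclic fan $(w,y_2,\dots,y_r)$ with $y_r=x$. The fan does not contain $u$, since $u$ and $x$ both missed $1$. So $P'$ and $uv$ keep their colours, and $vw$ receives colour $a$. Now $(y_r,\dots,y_2,w)$ is a cyclic fan at $v$, and $P'+uv+vw$ is an $(a,c)$-cycle.

Swap this cycle. No missing colour changes, and at $v$ the swap just exchanges the colours of $vu$ and $vw$. Since $u$ and $w$ both miss $1$, the sequence $(y_r,\dots,y_2,u)$ is now a cyclic fan. Shifting it gives $M_1=L_0+uv$, contradicting (A). ∎

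**Remark.** The final shift–swap–shift is Narboni's. In Case 2 of the proof of the main theorem in [7], a cyclic fan at $w$ is shifted and the chain $P$ is then used again. If that fan involves the colour $c$, the shift can reverse the direction in which the chain at $w$ traverses $uv$. I could not find this possibility treated there. The Claim above excludes it.

## 5. Proof of Theorem 1

We use induction on $d$. The case $d=0$ is trivial. Let the palette be $\{1,\dots,d+1\}$, and fix a colouring $\alpha$ using only $1,\dots,d$. It suffices to show that every colouring $\beta$ is equivalent to $\alpha$.

We may assume that $G$ is $d$-regular. If it is not, take two copies of $G$ and join each vertex of degree less than $d$ to its twin. Copy $\alpha$ and $\beta$ to both halves. Twins miss the same colours, so both colourings extend to the new edges, with $\alpha$ still using only $1,\dots,d$. Repeating this gives a $d$-regular simple supergraph. By Fact 2, equivalent colourings of the supergraph restrict to equivalent colourings of $G$.

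The edges coloured $1$ by $\alpha$ now form a perfect matching $M$. By Proposition 11, we may assume that $M$ is also the class of colour $1$ in $\beta$. The graph $G-M$ is $(d-1)$-edge-colourable, and $\alpha$ and $\beta$ both colour it from the $d$ colours $2,\dots,d+1$. By induction, these restrictions are equivalent. The swaps involved do not use colour $1$, so they are also swaps in $G$. Hence $\beta\sim\alpha$. ∎
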